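\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dev}{\mathrm{dev}}

\begin{document}
\title{The Realization of $\hat G$-Indices by Spin, Closed, Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine, up to a factor of 2, which virtual representations of a finite group are the $\hat G$-index of a closed hyperbolic manifold of a given even dimension $n\ge 4$. If a smooth spin $G$-manifold satisfies the vanishing conditions that Chern--Weil theory imposes on a hyperbolic manifold and its fixed sets, then twice its $\hat G$-index is the $\hat G$-index of a connected hyperbolic manifold. The factor 2 is unnecessary when $G$ has odd order. We deduce that a virtual representation has a multiple that is a hyperbolic $\hat G$-index if and only if its character satisfies three elementary identities.
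\end{abstract}

\subjclass{57M50, 58J20, 53C27, 55P91}
\keywords{hyperbolic manifold, harmonic spinor, $G$-spin theorem, hyperbolization}
\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic manifold of even dimension $n=2m$ with a spin structure, and let $G$ be a finite group of orientation-preserving isometries of $M$ that preserve the spin structure. The lifts of the elements of $G$ to the spin structure form a double cover $\hat G$ of $G$. The spaces $\mathcal H^\pm$ of positive and negative harmonic spinors are representations of $\hat G$, and the element $\mathcal H^+-\mathcal H^-$ of the representation ring $R(\hat G)$ is the {\it $\hat G$-index} $\Spin(\hat G,M)$.

The ordinary index of the Dirac operator of $M$ is zero, and it is not obvious that $\Spin(\hat G,M)$ can be nonzero when $n>2$. Ratcliffe, Ruberman, and Tschantz \cite{RRT} showed that it is nonzero for the Davis 4-manifold, and suggested that their method should apply in other even dimensions. Ratcliffe and Tschantz \cite{RT} then showed how to compute the $\hat G$-index of a given hyperbolic 2- or 4-manifold. For the Davis manifold, it is the difference of two irreducible representations of dimension 12.

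We consider the converse problem: given $\hat G$ and $n$, which elements of $R(\hat G)$ occur? For $n=2$, uniformization makes this a problem in topology. For $n\ge4$, there is no uniformization theorem. Every finite group is the isometry group of a closed hyperbolic $n$-manifold \cite{BL}, and Lefschetz numbers have been used to prove nonvanishing theorems for arithmetic manifolds \cite{RS}, but we know of no earlier result that prescribes the index.

The fixed sets of isometries of $M$ are hyperbolic and have flat normal bundles, and so their rational characteristic numbers vanish, apart from the Euler characteristic. We call a smooth action with this property {\it rationally flat}. For $n=4$, this means that the signature is zero and that the self-intersection numbers of the fixed surfaces of each type add up to zero. Let $\mathcal I_{\rm flat}$ be the group of $\hat G$-indices of rationally flat actions on closed spin $n$-manifolds, and let $\mathcal I_{\rm hyp}$ be the set of $\hat G$-indices of isometric actions on connected, closed, hyperbolic $n$-manifolds. Our main result (Theorem \ref{T:7.2}) is that, for every $\hat G$ and every even $n\ge 4$,
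$$2\,\mathcal I_{\rm flat}\subseteq\mathcal I_{\rm hyp}\subseteq\mathcal I_{\rm flat},\qquad\text{and}\qquad \mathcal I_{\rm hyp}=\mathcal I_{\rm flat}\ \text{ if $|G|$ is odd.}$$
In fact, we prescribe the signed number of isolated fixed points of each type for every element of $\hat G$. We do not know whether the factor 2 is ever needed, and we do not claim that $G$ is the full group of orientation-preserving isometries of the manifolds that we construct.

Up to multiples, the answer is explicit (Theorem \ref{T:8.1}). A virtual representation with character $\psi$ has a positive multiple in $\mathcal I_{\rm hyp}$ if and only if
$$\psi(1)=0,\qquad \psi(-\hat g)=-\psi(\hat g),\qquad \psi(\hat g^{-1})=(-1)^m\psi(\hat g).$$

The proof draws on several known ideas. We reduce the structure group to a finite group by the transfer \cite{BG} to the normalizer of a maximal torus, as Milnor did in \cite{Mi}. We represent a stable map by positive and negative sheets that cancel in pairs, as in \cite{Gr, Mc}. We hyperbolize the sheets with a version of the cubes of Charney and Davis \cite{CD}, taken to be wide as in \cite{O}. Bustamante, Reyes, and Riolo \cite{BRR} constructed such cubes by subgroup separability, and used them to turn flat cubulated manifolds into hyperbolic manifolds. Our rotation groups need not be crystallographic, and so we use parallelepipeds of several shapes. Finally, we embed the negative sheets in a closed hyperbolic manifold and replace them by the positive sheets. Prescribed complexes were embedded in closed hyperbolic manifolds, for other purposes, in \cite{MRS, Su}.

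The plan of the paper is the following. In Section 2, we define fixed point data and rational flatness. In Section 3, we reduce the structure group. In Section 4, we construct hyperbolized parallelepipeds. In Section 5, we prove two lemmas on equivariant coverings. In Section 6, we convert stable maps into coverings. In Section 7, we prove the realization theorem, and in Section 8, we derive the classification up to multiples.

\section{Fixed Point Data and Rationally Flat Actions}

Throughout, $n=2m\ge4$, and $\hat G$ is a finite group with a distinguished central element $-1$ of order 2. Let $G=\hat G/\{\pm1\}$, let $V=\mathbb R^n$, let $L=\Spin(n)$, and let $\eta:L\to\SO(n)$ be the double covering. Let $r$ be the reflection of $V$ in the last coordinate, and let $s\mapsto s^r$ be the automorphism of $L$ that covers conjugation by $r$.

A {\it $\hat G$-manifold} is a closed Riemannian $n$-manifold $X$, not necessarily connected, with a spin structure $P\to X$ on which $\hat G$ acts by symmetries. We require that $-1$ acts as $-1\in L$, and that no nonidentity element of $G$ is the identity on a component of $X$. The {\it mirror image} $X^r$ is obtained by twisting the action of $L$ on $P$ by $s\mapsto s^r$.

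Let $\hat g\in\hat G$ lie over $g\in G$. If $p\in P$ lies over an isolated fixed point of $g$, then $\hat gp=ps$ for an element $s$ of $L$ such that $1$ is not an eigenvalue of $\eta(s)$. The conjugacy class $(s)$ is the {\it type} of the fixed point. Let $\mu_X(\hat g,s)$ be the number of isolated fixed points of type $(s)$. The {\it fixed point datum} of $X$ is the function
$$\delta_X(\hat g,s)=\mu_X(\hat g,s)-\mu_X(\hat g,s^r).$$
It is additive under disjoint union, and $\delta_{X^r}=-\delta_X$.

Let $\Spin(\hat g,X)$ be the value of the character of $\Spin(\hat G,X)$ at $\hat g$. By \S8 of \cite{AB}, cf.\ Formula 14 of \cite{RT}, a fixed point of type $(s)$ contributes to it the number
\begin{equation}\label{E:1}
\nu(s)=\frac{(-1)^m}{{\rm tr}\,\Delta_n^+(s)-{\rm tr}\,\Delta_n^-(s)}=c_m\prod_{i=1}^m\csc(\theta_i/2).
\end{equation}
Here $\Delta_n^\pm$ are the half-spin representations, $c_m\ne0$ is a constant, and $s$ is conjugate to $\prod_i(\cos(\theta_i/2)+\sin(\theta_i/2)e_{2i-1}e_{2i})$. Thus $\nu(s^r)=\nu(-s)=-\nu(s)$ and $\nu(s^{-1})=(-1)^m\nu(s)$.

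For a closed subgroup $S$ of $L$ containing $-1$, let
$$\Pi_S=(\hat G\times S)/\langle(-1,-1)\rangle,\qquad \Pi=\Pi_L.$$
The group $\Pi$ acts on $V$ through $\eta$, and on $P$ by $(\hat g,s)p=\hat gps^{-1}$. Let $\F$ be the family of subgroups of $\Pi$ that meet both $\hat G$ and $L$ trivially. Every isotropy group of $P$ is in $\F$. A group in $\F$ embeds in $G$ and in $\SO(n)$, and $\F$ consists of finitely many conjugacy classes.

For $K\in\F$, let $C_K$ be the centralizer of $K$ in $L$, let $Z_K$ be its identity component, and let $d_K=\dim V^K$. Then $X_K=P^K/Z_K$ is a closed $d_K$-manifold that finitely covers a union of components of a fixed set in $X$. Its tangent and normal bundles are associated to the principal $Z_K$-bundle $P^K$, and an orientation of $V^K$ orients $X_K$. The group $Z_K$ finitely covers $\SO(V^K)\times Z_K'$, where $Z_K'$ is the identity component of the centralizer of $K$ in the orthogonal group of $(V^K)^\perp$. Hence $H^*(BZ_K;\Q)$ is generated by the Euler class of $V^K$, the Pontryagin classes of $V^K$, and the {\it normal classes} $H^*(BZ_K';\Q)$.

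We say that $X$ is {\it rationally flat} if, for each $K\in\F$ with $d_K>0$, every polynomial in the Pontryagin classes and the normal classes evaluates to zero on $[X_K]$. For $K=1$, this says that the Pontryagin numbers of $X$ vanish.

\begin{lemma}\label{L:2.1}
Every hyperbolic $\hat G$-manifold is rationally flat. If $X$ is rationally flat, then
\begin{equation}\label{E:2}
\Spin(\hat g,X)=\sum_{(s)}\mu_X(\hat g,s)\nu(s)=\frac12\sum_{(s)}\delta_X(\hat g,s)\nu(s).
\end{equation}
\end{lemma}
\begin{proof}
If $X$ is hyperbolic, then $X_K$ is totally geodesic. Its Pontryagin forms vanish, since it has constant curvature, and its normal connection is flat by the Ricci equation, cf.\ Theorem 6.1 of \cite{RT}. Hence $X$ is rationally flat by Chern--Weil theory.

Let $K$ be generated by $(\hat g,s)$, and suppose that $d_K>0$. By the $G$-spin theorem \cite{AS}, the fixed components covered by $X_K$ contribute to $\Spin(\hat g,X)$ the value on $[X_K]$ of a polynomial in the Pontryagin and normal classes. There is no ambiguity of sign among these components, since $s$ is fixed and $V^K$ orients them all. If $X$ is rationally flat, only the isolated fixed points remain.
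\end{proof}

\section{Reduction to a Finite Structure Group}

In this section, we use the following standard tools of equivariant stable homotopy theory: geometric fixed points $\Phi^K$, the Wirthm\"uller and Adams isomorphisms, the transfer, the Burnside ring, and the tom Dieck splitting. See Chapters II, IV, and V of \cite{LMS}. Square brackets denote equivariant stable maps with respect to a complete universe.

Let $E\F$ be the $\Pi$-CW complex whose $K$-fixed set is contractible for $K\in\F$ and empty otherwise. Let $\mathfrak l$ be the Lie algebra of $L$. For a $\Pi$-space $Y$, define
$$h(Y)=[S^{V\oplus\mathfrak l},(Y\times E\F)_+]^\Pi,\qquad h=h({\rm point}).$$
If $X$ is a $\hat G$-manifold, the Levi-Civita connection gives an equivariant trivialization $TP\cong P\times(V\oplus\mathfrak l)$. The Pontryagin--Thom construction therefore gives an element $[X]$ of $h$.

Let $K\in\F$. The group $Z_K$ has Lie algebra $\mathfrak l^K$ and acts freely on the contractible space $E\F^K$. Taking geometric fixed points, and applying the Adams isomorphism, the Hurewicz map, and the Thom isomorphism, we obtain a homomorphism
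$$\kappa_K:h\to[S^{V^K\oplus\mathfrak l^K},(EZ_K)_+]^{Z_K}\cong\pi_0\big(BZ_K^{-V^K}\big)\to H_{d_K}(BZ_K;\Q).$$
The element $\kappa_K[X]$ is the image of the fundamental class of $X_K$ under the classifying map of $P^K$. We call $x\in h$ {\it flat} if $\kappa_K(x)=0$ whenever $d_K>0$.

If $d_K=0$, let $\mu_K(x)$ be the number $\kappa_K(x)/[C_K:Z_K]$. Let $\mu_x(\hat g,s)=\mu_K(x)$ if $(\hat g,s)$ generates such a group $K\in\F$, and let $\mu_x(\hat g,s)=0$ otherwise. Define $\delta_x$ from $\mu_x$ as before. Then $\mu_{[X]}=\mu_X$, since both count the $C_K$-orbits in $P^K$.

\begin{lemma}\label{L:3.1}
Let $X$ be rationally flat. Then $[X]-[X^r]$ is flat and has datum $2\delta_X$. If $\chi(X_K)=0$ whenever $d_K>0$, then $[X]$ is flat.
\end{lemma}
\begin{proof}
Let $d_K>0$. By rational flatness, $\kappa_K[X]$ is determined by its value $\chi(X_K)$ on the Euler class of $V^K$. This proves the second statement. Up to isomorphism, we may define $X^r$ using the reflection in a unit vector of $V^K$. The corresponding automorphism of $\Pi$ fixes $K$ elementwise, and so $(X^r)_K$ is $X_K$ with the opposite orientation and the same normal bundle. Hence $X^r$ is rationally flat and $\kappa_K[X^r]=\kappa_K[X]$.
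\end{proof}

Let $\Pi'$ be a finite subgroup of $\Pi$. The Wirthm\"uller isomorphism gives
$$h(\Pi/\Pi')\cong[S^V,E\F_+]^{\Pi'}.$$
Let $y$ be in this group, and let $x$ be its image in $h$. Then $x$ is flat, since $(\Pi/\Pi')^K$ consists of finitely many $Z_K$-orbits with finite stabilizers, and so its Borel construction has no rational homology in positive degrees. The restriction of $y$ to $S^0\subset S^V$ is a formal difference $A$ of finite $\Pi'$-sets with isotropy groups in $\F$. If $d_K=0$, then $S^0\to S^V$ is the identity on $K$-fixed points, and so
\begin{equation}\label{E:3}
\mu_K(x)=\big|(\Pi\times_{\Pi'}A)^K/C_K\big|,
\end{equation}
where the orbits are counted with signs.

\begin{lemma}\label{L:3.2}
For each $K\in\F$ with $d_K=0$, there is a flat element $x_K$ in the image of $h(\Pi/K)$ such that
\begin{enumerate}
\item $\mu_K(x_K)$ is a positive integer that divides a power of $|G|$, and
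\item $\mu_{K'}(x_K)=0$ if $d_{K'}=0$ and $K'$ is not conjugate to $K$.
\end{enumerate}
Every flat element has a positive multiple that is an integral combination of the $x_K$.
\end{lemma}
\begin{proof}
After $|K|$ is inverted, the Burnside ring of $K$ contains an idempotent $e$ with one $K$-fixed point and no fixed points for proper subgroups, counted with signs. The cofiber of $S^0\to S^V$ is built from cells with proper isotropy groups, and so it is annihilated by $e$. Hence $e$ extends over $S^V$. Clearing denominators, we obtain an element of $[S^V,S^0]^K=h(\Pi/K)$ that restricts to $|K|^te$ for some $t$. Let $x_K$ be its image. Formula \ref{E:3} gives (2), and it gives $\mu_K(x_K)=|K|^t[N_\Pi(K):KC_K]$. This proves (1), since $N_\Pi(K)/C_K$ embeds in $G$.

For the last statement, it suffices to show that an element $x$ killed by every $\kappa_K$ has finite order. Suppose that $x$ comes from $[S^{V\oplus\mathfrak l},E\F'_+]^\Pi$ for a subfamily $\F'$ of $\F$. Let $K$ be maximal in $\F'$, let $\F''$ be $\F'$ without the conjugates of $K$, and let $W_K=N_\Pi(K)/K$. In the exact sequence of the pair $(E\F',E\F'')$, the obstruction to lifting further is the geometric fixed point class in $\pi_0(BW_K^{-V^K})$. The identity component of $W_K$ is $Z_K$, and the transfer of the finite covering $BZ_K\to BW_K$ is rationally injective. As $\kappa_K(x)=0$, the obstruction has finite order. Thus a positive multiple of $x$ comes from $\F''$. After finitely many steps, we reach the empty family.
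\end{proof}

Let $T=\SO(2)^m$ be the standard maximal torus of $\SO(n)$. Its normalizer is $T\rtimes W$, where $W$ is generated by permutations of the $2\times2$ blocks and products of an even number of block reflections ${\rm diag}(1,-1)$. Let $T[j]$ be the $j$-torsion subgroup of $T$, and let
$$N=\eta^{-1}(T\rtimes W),\qquad F_j=\eta^{-1}(T[j]\rtimes W).$$
The group $F_j$ is finite, and $F_j^r=F_j$.

\begin{theorem}\label{T:3.3}
Let $x\in h$ be flat. Then there are a group $F=F_j$ and an element of $h(L/F)=[S^V,E\F_+]^{\Pi_F}$ whose image in $h$ has datum $\delta_x$.
\end{theorem}
\begin{proof}
Let $Y$ be the mapping telescope of the spaces $L/F_j$ for $j=1!,2!,\ldots$. We claim that, for each finite subgroup $K$ of $\Pi$, the map $Y^K\to(L/N)^K$ is surjective and is a mod $p$ homology equivalence for every prime $p$.

The fiber of $L/F_j\to L/N$ over a $K$-fixed point is $T/T[j]$, and $K$ acts on it through a finite subgroup of $T\rtimes W$. As $H^1(K;T)$ is a torsion group and $T$ is divisible, this subgroup is conjugate under $T$ into some $T[j_0]\rtimes W$. Identify $T/T[j]$ with $T$ by the $j$th power map. If $j_0$ divides $j$, the fixed set in the fiber is then a closed subgroup of $T$ that does not depend on $j$, and the maps of the telescope are power maps. A sufficiently divisible power map kills the reduced mod $p$ homology of this subgroup. The claim follows from the Serre spectral sequences of the bundles $(L/F_j)^K\to(L/N)^K$ by passing to the limit.

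Let $Y'$ be the mapping cone of $Y_+\to(L/N)_+$. By the claim, multiplication by $p$ on $Y'\wedge E\F_+$ is an equivalence on all geometric fixed points, and so it is a stable equivalence. Therefore, the cokernel of $h(Y)\to h(L/N)$ is torsion-free.

Let $u:S^0\to(L/N)_+$ be the equivariant transfer, and consider $u\wedge x\in h(L/N)$. For finite $K$, the group $[S^0,(L/N)_+]^K$ is generated by maps of $K$-orbits into $L/N$, and these lift to $Y$ by the claim. Hence $u$ lifts to $Y_+$ as a stable $K$-map. As $x_K$ comes from $h(\Pi/K)$, it follows that $u\wedge x_K$ lifts to $h(Y)$. By Lemma \ref{L:3.2}, a positive multiple of $u\wedge x$ lifts to $h(Y)$. The cokernel is torsion-free, and so $u\wedge x$ itself lifts to $h(Y)=\varinjlim h(L/F_j)$.

Let $x'$ be the image of $u\wedge x$ in $h$. The composite of $u$ with the projection to $S^0$ has degree $\chi((L/N)^K)$ on $K$-fixed points, and so $\mu_K(x')=\chi((L/N)^K)\mu_K(x)$. If $K$ is cyclic, this Euler characteristic is the Lefschetz number of a generator. The generator acts through the connected group $\SO(n)$, and so its Lefschetz number is $\chi(L/N)=1$. Thus $\delta_{x'}=\delta_x$.
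\end{proof}

\section{Hyperbolized Parallelepipeds}

Fix $F=F_j$. Let $k\ne\Q$ be a totally real number field that contains the entries of the matrices in $\eta(F)$. Choose $a>0$ in $k$ whose other conjugates are negative, and define $H^n$ by the form $|v|^2-at^2$ on $V\oplus\mathbb R$. Then ${\rm O}(n)$ is the stabilizer of the point $o$ of $H^n$ with $v=0$. Choose a lattice in $k^{n+1}$, over the integers of $k$, that is invariant under $\eta(F)$ and $r$ and on which the inner product is integral. Its stabilizer $\Gamma_0$ in ${\rm Isom}(H^n)$ is a cocompact arithmetic group of simplest type.

\begin{lemma}\label{L:4.1}
The group $\Gamma_0$ has a torsion-free, orientation-preserving, normal subgroup $\Gamma$ of finite index such that
\begin{enumerate}
\item every convex cocompact subgroup of $\Gamma$ is separable, is a retract of a subgroup of finite index, and is virtually compact special;
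\item $\Gamma$ lifts to a subgroup $\hat\Gamma$ of $\Spin^+(n,1)$ that is normalized by $F$ and by $r$;
\item $M_0=\Gamma\backslash H^n$ contains a connected, closed, embedded, two-sided, totally geodesic hypersurface $Y_0$ that is disjoint from $fY_0$ for all $f\ne1$ in $\eta(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Gamma_0$ is virtually compact special \cite{BHW, HW2}, and a compact special hyperbolic group satisfies (1) by \S\S6--7 of \cite{HW1}. The preimage of $\Gamma_0\cap\SO^+(n,1)$ in $\Spin^+(n,1)$ has a torsion-free characteristic subgroup of finite index by Selberg's lemma. This gives (2).

Choose a space-like lattice vector $w$ whose hyperplane cuts off a small cap around an ideal point with trivial $\eta(F)$-stabilizer. Then $|\langle w,fw\rangle|>\langle w,w\rangle$ for $f\ne1$. Suppose that $\gamma\in\Gamma_0$ is congruent to the identity modulo a large integer, and that the hyperplanes of $\gamma w$ and $fw$ meet. Then $|\langle\gamma w,fw\rangle|\le\langle w,w\rangle$ at every real place of $k$. The algebraic integer $\langle\gamma w-w,fw\rangle$ has bounded conjugates and is divisible by the large integer, and so it is zero. Hence $f=1$ and $\langle\gamma w,w\rangle=\langle w,w\rangle$. At a definite place, this gives $\gamma w=w$. Thus (3) holds for a congruence subgroup. We take $\Gamma$ inside all three of these subgroups.
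\end{proof}

We next tile $V$. Take the convex hull of the $\eta(F)$-orbits of $\pm e_1,\ldots,\pm e_n$, and let $\Sigma$ be the fan of cones over the barycentric subdivision of its boundary. We identify a cone $\sigma$ with the set of barycenters that generate it. These vectors lie in $k^n$, and an element of $\eta(F)$ that preserves $\sigma$ fixes each of them. Let
$$Q_\sigma=\textstyle\sum_{v\in\sigma}[0,1]v.$$
Each cone $\sigma$ is tiled by translates of $Q_\sigma$, and together these form an $\eta(F)$-invariant, face-to-face tiling of $V$. Each cell is a translate of some $Q_\tau$, and we call $\tau$ its {\it type}. An element of $\eta(F)$ that preserves a cell fixes it pointwise.

For a closed convex cone $b\subseteq V$, let $H(b)$ be the convex set of points of $H^n$ whose $V$-coordinate lies in $b$. If $y\in H^n$ has $V$-coordinate $v$, then minimizing along the rays of $b$ gives $\sinh d(y,H(b))={\rm dist}(v,b)$. For polyhedral cones $b$ and $b'$, there is $c\ge1$ such that ${\rm dist}(v,b\cap b')\le c\,{\rm dist}(v,b')$ for all $v\in b$. As $c\sinh d\le\sinh cd$, we have
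\begin{equation}\label{E:4}
d(y,H(b\cap b'))\le c\,d(y,H(b'))\quad\text{for all }y\in H(b).
\end{equation}
The cells of the tiling have only finitely many tangent cones, and we fix one constant $c$ for all pairs of them.

Let $H_\tau=H({\rm span}\,\tau)$, and let $\Gamma_\tau$ be the subgroup of $\Gamma$ that fixes the orthogonal complement of $\tau$ in $V$ pointwise. This is an arithmetic group that acts cocompactly on $H_\tau$. A {\it system of width $R$ up to dimension $d$} consists of subgroups $\Lambda_\sigma$ of finite index in $\Gamma_\sigma$, for $|\sigma|\le d$, such that the manifolds $M_\sigma=\Lambda_\sigma\backslash H_\sigma$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] If $\tau\subset\sigma$, then $\Lambda_\tau\subseteq\Lambda_\sigma$, the map $M_\tau\to M_\sigma$ is an embedding, and $M_\tau\cap M_{\tau'}=M_{\tau\cap\tau'}$ in $M_\sigma$.
\item[(b)] If $f\in\eta(F)$, then $f\Lambda_\sigma f^{-1}=\Lambda_{f\sigma}$.
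\item[(c)] The walls of $H_\sigma$ that meet any given closed ball of radius $R$ have a common point. Here a {\it wall} is a lift of a hypersurface $M_{\sigma-\{v\}}$ with $v\in\sigma$.
\end{enumerate}
By (a), the walls through a common point are carried by an element of $\Lambda_\sigma$ to some of the hyperplanes $H_{\sigma-\{v\}}$.

The vector $v$ co-orients $M_{\sigma-\{v\}}$. Cut $M_\sigma$ along these $|\sigma|$ hypersurfaces, and call the resulting manifold with corners the {\it piece} $Q_\sigma^h$. It need not be connected. By (a), it has one copy of $Q_\tau^h$ in its boundary for each face of $Q_\sigma$ of type $\tau$, with the same incidences. The piece of a vertex is a single point.

By a {\it complex} $D$, we mean a cell complex made from copies of the $Q_\tau$ by identifying faces by translations. We say that $D$ is {\it locally tiled} if a neighborhood of each vertex embeds in $V$, with each corner of a cell translated to a corner of a cell of the tiling of the same type. Replacing each cell by its piece gives a space $D^h$. The maps $M_\tau\to M_0$ define a map $D^h\to M_0$. By (b), this construction is equivariant.

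Let $\tilde Y$ be the universal cover of a component $Y$ of $D^h$, with its path metric, and let $\dev:\tilde Y\to H^n$ be a lift of $Y\to M_0$. A {\it face} of $\tilde Y$ is a lift of a component of a piece. It develops isometrically onto a convex polyhedron, namely a $\Gamma$-translate of a chamber cut out by the walls of some $H_\tau$. The {\it carrier} of a point is the smallest face that contains it. The {\it open star} of a face $e$ is the set of points whose carriers contain $e$.

\begin{lemma}\label{L:4.2}
There are constants $c_1$, $\lambda$, and $R_0$, depending only on $\Sigma$, with the following property. Let $D$ be a finite, locally tiled complex whose types belong to a system of width $R\ge R_0$. Then
\begin{enumerate}
\item every closed ball of radius $R/c_1$ in $\tilde Y$ lies in the open star of a face;
\item $\dev$ is a $\lambda$-bi-Lipschitz embedding;
\item every finite group of isometries of $H^n$ that preserves $\dev(\tilde Y)$ and permutes its faces fixes a point of $\dev(\tilde Y)$.
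\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose first that $e$ and $e'$ are faces of one face $e''$, that $y\in e$, and that $d(y,e')\le R/c$ in $e''$. By (c), in the ball of radius $R$ about $y$, the faces $e$ and $e'$ agree, up to an isometry, with sets $H(b)$ and $H(b')$. By Formula \ref{E:4}, the intersection $e\cap e'$ contains a point within $c\,d(y,e')$ of $y$.

Let $c_1=(2c+1)^{n+1}$, let $\rho=R/c_1$, and let $\rho_i=(2c+1)^i\rho$. Given $y\in\tilde Y$, let $d_i$ be the least dimension of a face that meets the closed ball $B(y,\rho_i)$. Then $d_i=d_{i+1}$ for some $i\le n$. Let $e$ be a face of dimension $d_i$ that meets $B(y,\rho_i)$ at a point $y'$. The carrier of $y'$ is $e$.

Suppose that a path from $y'$ of length at most $2\rho_i$ leaves the open star of $e$. It first does so in a face $e''\supset e$, at a point whose carrier $e'$ does not contain $e$. By the first paragraph, the proper face $e\cap e'$ of $e$ comes within $2c\rho_i$ of $y'$, and so within $\rho_{i+1}$ of $y$. This contradicts $d_i=d_{i+1}$. Hence the open star of $e$ contains $B(y',2\rho_i)$, which contains $B(y,\rho)$.

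(2) The map $\dev$ does not increase distances. Let $y_1$ and $y_2$ be at distance at most $\rho/c$ in $\tilde Y$, and let $d$ be the distance between their images. Choose $e$ whose open star contains $B(y_1,\rho)$, and let $e_i\supseteq e$ be the carrier of $y_i$. After composing $\dev$ with an element of $\Gamma$, each $e_i$ develops into $H(b_i)$, where $b_i$ is the tangent cone of the cell of $e_i$ along the cell of $e$. Moreover, $e_i$ is cut out of $H(b_i)$ by walls that do not contain $e$. As $D$ is locally tiled, $b_1\cap b_2$ is the cone of a common face of $e_1$ and $e_2$.

By Formula \ref{E:4}, there is $z\in H(b_1\cap b_2)$ within $cd\le\rho$ of $\dev(y_1)$. The segment from $\dev(y_1)$ to $z$ stays in $\dev(e_1)$, since otherwise $B(y_1,\rho)$ would leave the open star of $e$. Hence $z$ lies in the common face. By convexity of $e_2$, the distance from $y_1$ to $y_2$ is at most $cd+(c+1)d$.

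Thus each geodesic of $\tilde Y$ develops to a path that is $(2c+1)$-bi-Lipschitz on subintervals of length $\rho/c$. If $R_0$ is large, such a path is a quasi-geodesic with constants that depend only on $c$, by Theorem 1.4 in Chapter 3 of \cite{CDP}. For large $R_0$, the additive constant can be absorbed at distances greater than $\rho/c$. This proves (2).

(3) By (2), the closed convex hull of $\dev(\tilde Y)$ lies within a distance $\epsilon$ of $\dev(\tilde Y)$, where $\epsilon$ depends only on $\lambda$ and $n$. The finite group fixes a point of the hull, and so it has an orbit in $\tilde Y$ of diameter at most $2\lambda\epsilon$. Take $R_0\ge2\lambda\epsilon c_1$. By (1), the carriers of the points of this orbit have a nonempty intersection. This intersection is closed, convex, and invariant, and so it contains a fixed point.
\end{proof}

\begin{lemma}\label{L:4.3}
There are systems of arbitrarily large width up to dimension $n$.
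\end{lemma}
\begin{proof}
Up to dimension 0, the trivial system has every width. It suffices to extend a system of width $R\ge R_0$ up to dimension $d-1$ to a system of width $R'=R/(2\lambda c_1)$ up to dimension $d$.

Let $|\sigma|=d$. Identify the opposite faces of $Q_\sigma$ to form a torus, and let $D$ be its $(d-1)$-skeleton. Then $D$ is locally tiled, as is seen at a vertex of the tiling in the interior of the cone $\sigma$. The space $Y=D^h$ is the union of the $M_\tau$, for $\tau\subsetneq\sigma$, glued along the $M_{\tau\cap\tau'}$. It develops into $H_\sigma$, with a vertex at $o$. By Lemma \ref{L:4.2}(2), the group $\pi_1(Y)$ maps isomorphically onto a convex cocompact subgroup $\Lambda$ of $\Gamma_\sigma$ that contains each $\Lambda_\tau$, and $Y$ embeds in $\Lambda\backslash H_\sigma$.

As $\Lambda$ is separable, there is a subgroup $\Lambda_\sigma\supseteq\Lambda$ of finite index in $\Gamma_\sigma$ such that the closed $R'$-neighborhood of $Y$ embeds in $\Lambda_\sigma\backslash H_\sigma$, by Scott's criterion \cite{Sc}. This gives (a). A ball of radius $R'$ in $H_\sigma$ meets at most one lift of $Y$, in a set of diameter at most $2\lambda R'=R/c_1$ in the path metric. This set lies in the open star of a face $e$, and so every wall that meets the ball contains $e$. This gives (c).

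We make this choice for one cone in each $\eta(F)$-orbit, and define the other groups by (b). This is consistent, since the stabilizer of $\sigma$ fixes $H_\sigma$ pointwise, and so it centralizes $\Gamma_\sigma$.
\end{proof}

From now on, we fix a system of width $R_0$ up to dimension $n$. The tangent cones at each point of the tiling fill $V$, and there are finitely many local models. Hence $V^h$ is a complete hyperbolic manifold, and $V^h\to M_0$ is an $\eta(F)$-equivariant covering. The vertex $0$ of $V^h$ lies over the image of $o$, which we also denote by $o$.

An element $f$ of $\eta(F)$ that preserves a cell fixes its piece pointwise. Therefore, the fixed set of $f$ in $V^h$ is $(V^f)^h$. In particular, {\it no point of $V^h$ other than $0$ is an isolated fixed point of an element of $\eta(F)$}.

\section{Admissible Coverings}

The finite group $\Pi_F$ acts on $M_0$ through $\eta(F)$. An {\it admissible covering} is a finite covering $U\to M_0$, not necessarily connected, with an action of $\Pi_F$ that covers this action and has all its isotropy groups in $\F$. Equivalently, $F$ and $\hat G$ both act freely on $U$.

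The group $F$ acts on the left of the spin structure $P_0=\hat\Gamma\backslash\Spin^+(n,1)$ of $M_0$. If $U$ is admissible, then $U/F$ is a hyperbolic $\hat G$-manifold with spin structure $(U\times_{M_0}P_0)/F$. We write $\mu_U$ and $\delta_U$ for its fixed point functions.

The function $\mu_U$ is a sum over the $\Pi_F$-orbits in $U$. The term of the orbit of $u$ depends only on the stabilizer of $u$ and the image of $u$ in $M_0$. It is zero unless this image is an isolated fixed point of an element of the stabilizer. The part of the spin structure that comes from the fiber $U_o$ is $\Pi\times_{\Pi_F}U_o$.

\begin{lemma}\label{L:5.1}
Let $B$ be a finite complex with an action of $\Pi_F$ whose isotropy groups are in $\F$. Suppose that $B$ has an equivariant, locally injective map to $V$ that translates cells onto cells. Then $B^h$ embeds, equivariantly and over $M_0$, in an admissible covering.
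\end{lemma}
\begin{proof}
The complex $B$ is locally tiled, and the isotropy groups of $B^h$ are in $\F$. Let $Y$ be a component of $B^h$, let $\Pi_Y$ be its stabilizer, and let $\Lambda$ be the group of lifts of elements of $\Pi_Y$ to $\tilde Y$. The group $\Delta=\Gamma\rtimes\Pi_F$ acts properly and cocompactly on $H^n$. By Lemma \ref{L:4.2}(2), the developing map identifies $\Lambda$ with a quasiconvex subgroup of $\Delta$ such that $\Lambda\cap\Gamma=\pi_1(Y)$.

Let $S$ be $F$ or $\hat G$, and let $\Lambda_S$ be the preimage of $S$ in $\Lambda$. A finite subgroup of $\Lambda$ embeds in $\Pi_F$, and its image fixes a point of $Y$ by Lemma \ref{L:4.2}(3). Hence $\Lambda_S$ is torsion-free. It is virtually compact special and has finite cohomological dimension, and so its profinite completion is torsion-free by Lemma 3.3 and Proposition 3.8 of \cite{MZ}. The subgroups of finite index in $\Lambda_S$ are separable in $\Delta$, and so this completion is the closure of $\Lambda_S$ in the profinite completion of $\Delta$.

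Let $\Gamma_1\subseteq\Gamma$ range over the normal subgroups of finite index in $\Delta$. If every $\Gamma_1\Lambda_S$ contained a conjugate of a given torsion element, then so would the closure of $\Lambda_S$, by compactness. As $\Delta$ has finitely many conjugacy classes of torsion elements, we can choose $\Gamma_1$ so that $\Gamma_1\Lambda_F$ and $\Gamma_1\Lambda_{\hat G}$ are torsion-free. By separability, we may also assume that $Y$ embeds in $U_Y=(\Gamma_1\pi_1(Y))\backslash H^n$.

The group $\Pi_Y=\Gamma_1\Lambda/\Gamma_1\pi_1(Y)$ acts on $U_Y$. Its isotropy groups are images of finite subgroups of $\Gamma_1\Lambda$, and so they meet $F$ and $\hat G$ trivially. Thus $\Pi_F\times_{\Pi_Y}U_Y$ is admissible. We take the disjoint union over the orbits of components of $B^h$.
\end{proof}

\begin{lemma}\label{L:5.2}
Let $U$ be an admissible covering.
\begin{enumerate}
\item There is an admissible covering $U^r$ with $\delta_{U^r}=-\delta_U$.
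\item There is a nonempty admissible covering $U'$ with $\delta_{U'}=\delta_U$ and $U'/F$ connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Compose the projection of $U$ with the isometry of $M_0$ induced by $r$, and twist the action by $(\hat g,f)\mapsto(\hat g,f^r)$. By Lemma \ref{L:4.1}(2), the resulting $\hat G$-manifold is $(U/F)^r$.

(2) Over each of the components $1,\ldots,p$ of $U/\Pi_F$, choose a component $Y_i$ of the preimage of $Y_0$ in $U/\hat G$. Its fundamental group $\Lambda_i$ has finite index in $\pi_1(Y_0)$. Its preimage $\hat Y_i$ in $U$ is a principal $\hat G$-bundle, with monodromy $\phi_i:\Lambda_i\to\hat G$. The group $\pi_1(Y_0)$ contains convex cocompact free groups of every finite rank. By Lemma \ref{L:4.1}(1), it has a subgroup $\Lambda_{p+1}$ of finite index with a surjection $\phi_{p+1}$ onto $\hat G$. Let $Y_{p+1}$ be the corresponding covering of $Y_0$.

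For each $i$, there is a half-space that is disjoint from its other $\Lambda_i$-translates. After conjugating the $\Lambda_i$ by high powers of suitable elements of $\Gamma$, the complements of these half-spaces have disjoint closures in the closed ball. By Klein's combination theorem, the $\Lambda_i$ then generate their free product $\Lambda$, which is convex cocompact. Let $\Gamma'$ be a subgroup of finite index in $\Gamma$ that retracts onto $\Lambda$. Then the $\phi_i$ extend to a homomorphism $\phi:\Gamma'\to\hat G$.

Each $\Lambda_i$ is a retract of finite index in the stabilizer of its hyperplane in $\Gamma'$. This stabilizer is torsion-free, and so it equals $\Lambda_i$. Hence $Y_i$ is a component of the preimage of $Y_0$ in $\Gamma'\backslash H^n$. The retraction shows that the mod 2 fundamental classes of the $Y_i$ are linearly independent. Therefore, the $Y_i$ are distinct, and the complement of $Y_1\cup\cdots\cup Y_p$ is connected. This complement contains $Y_{p+1}$, and so its preimage in $U_1=(\ker\phi)\backslash H^n$ is connected.

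The group $\Pi_F$ acts freely on $U_2=\Pi_F\times_{\hat G}U_1$. By Lemma \ref{L:4.1}(3), both $U$ and $U_2$ contain the disjoint, co-oriented hypersurfaces $\Pi_F\times_{\hat G}\hat Y_i$, for $i\le p$, on which $\Pi_F$ acts freely. Cut $U$ and $U_2$ along them, and reglue crosswise. The result is an admissible covering $U'$ with the same nonfree orbits as $U$, and so $\delta_{U'}=\delta_U$. The cut manifold $U_2/F$ is connected, and every component of the cut manifold $U/F$ is attached to it. Thus $U'/F$ is connected.
\end{proof}

\section{From Stable Maps to Coverings}

Let $\Xi$ be the disjoint union of countably many copies of each orbit $\Pi_F/K$ with $K\in\F$. Let $\mathcal Q$ be the category whose objects are the pairs $(A,B)$ of finite subsets of $\Xi$. A morphism $(A',B')\to(A,B)$ consists of injections $A'\to A$ and $B'\to B$ together with a bijection between the complements of their images. The group $\Pi_F$ acts on $\mathcal Q$. We use the following known form of the equivariant Barratt--Priddy--Quillen theorem.

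\begin{theorem}[\cite{Gr, GM}]\label{T:6.1}
The classifying space of $\mathcal Q$, based at $(\emptyset,\emptyset)$, is weakly $\Pi_F$-equivalent to $\Omega^\infty\Sigma^\infty E\F_+$. An invariant object $(A,B)$ corresponds to the element $A-B$ of $[S^0,E\F_+]^{\Pi_F}$.
\end{theorem}

To match this with the references, let $\mathcal S_K$ be the groupoid of finite $K$-sets with isotropy groups in $\F$, for $K\subseteq\Pi_F$. Its classifying space is the $K$-fixed set of the free equivariant $E_\infty$-space on $E\F$, whose group completion is $\Omega^\infty\Sigma^\infty E\F_+$ by \cite{GM}. The category $\mathcal Q^K$ is equivalent to Quillen's category $\mathcal S_K^{-1}\mathcal S_K$, which is a natural model for the group completion by \cite{Gr}.

\begin{theorem}\label{T:6.2}
Let $y\in[S^V,E\F_+]^{\Pi_F}$, and let $x$ be its image in $h$. Then there are admissible coverings $U^+$ and $U^-$ such that $\mu_{U^+}-\mu_{U^-}=\mu_x$.
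\end{theorem}
\begin{proof}
The second subdivision $\mathcal P$ of $\mathcal Q$ is a poset with a natural weak equivalence $\mathcal P\to\mathcal Q$ \cite{dH}, and subdivision commutes with fixed points. By Theorem \ref{T:6.1}, we may represent $y$ by an equivariant map $\phi:V\to|\mathcal P|$ that, outside a compact set, is constant at the base vertex over $(\emptyset,\emptyset)$. After replacing $\phi(v)$ by $\phi(\epsilon v)$, for small $\epsilon>0$, each closed cell $e$ of the tiling maps into the open star of a vertex.

The vertices with this property form a chain in $\mathcal P$. Let $(A_e,B_e)$ be the image in $\mathcal Q$ of its largest element. If $e$ is a face of $e'$, then the chain of $e$ contains that of $e'$, and so we have a morphism
$$(A_{e'},B_{e'})\to(A_e,B_e).$$
These morphisms are equivariant and compatible with composition, and almost all the sets are empty. The restriction of $y$ to $S^0$ is $A_0-B_0$.

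Form a complex $B$ with one copy of $e$ for each element of $B_e$, attached by means of the injections $B_{e'}\to B_e$. Form $A$ in the same way. Then $B$ satisfies the hypotheses of Lemma \ref{L:5.1}. Let $U^-$ be an admissible covering that contains $B^h$. We now replace $B^h$ by $A^h$.

Choose an $\eta(F)$-invariant triangulation of $M_0$ in which the images of the $M_\tau$ are subcomplexes, and lift it to $V^h$, $A^h$, $B^h$, and $U^-$. For a simplex $\alpha$ of $M_0$, let $A_\alpha$, $B_\alpha$, and $U^-_\alpha$ be the sets of simplices over $\alpha$ in the last three spaces. Thus $B_\alpha\subseteq U^-_\alpha$. The pair $(A_\alpha,B_\alpha)$ is the disjoint union, over the lifts of $\alpha$ to $V^h$, of the pairs $(A_e,B_e)$, where $e$ is the smallest cell whose piece contains the lift.

Let $\alpha$ be a face of $\beta$. As $V^h\to M_0$ is a covering, the lifts of $\beta$ correspond bijectively to those of $\alpha$. Hence we obtain injections $A_\beta\to A_\alpha$ and $B_\beta\to B_\alpha$, which we regard as inclusions, and a bijection $B_\alpha-B_\beta\cong A_\alpha-A_\beta$. The face map $U^-_\beta\to U^-_\alpha$ is a bijection that extends $B_\beta\to B_\alpha$. Define $U^+_\alpha=(U^-_\alpha-B_\alpha)\sqcup A_\alpha$. Then we have a bijection
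\begin{align*}
U^+_\beta&\cong(U^-_\alpha-B_\alpha)\sqcup(B_\alpha-B_\beta)\sqcup A_\beta\\
&\cong(U^-_\alpha-B_\alpha)\sqcup(A_\alpha-A_\beta)\sqcup A_\beta=U^+_\alpha.
\end{align*}
These bijections are equivariant, and they are compatible with composition because the morphisms in $\mathcal Q$ are. Therefore, they are the face maps of a finite covering $U^+$ of $M_0$ with an action of $\Pi_F$. As $\Pi_F$-sets over $M_0$, we have
\begin{equation}\label{E:5}
U^+\sqcup B^h\cong U^-\sqcup A^h.
\end{equation}
In particular, $U^+$ is admissible.

By Formula \ref{E:5}, the function $\mu_{U^+}-\mu_{U^-}$ is the sum of the terms of the orbits in $A^h$ minus the sum of the terms of the orbits in $B^h$. Both spaces map equivariantly to the covering $V^h$ of $M_0$, in which only $0$ can be an isolated fixed point. Hence only $A_0$ and $B_0$ contribute, and they lie over $o$. If $(\hat g,s)$ generates $K$, with $d_K=0$, their contribution at $(\hat g,s)$ is $|(\Pi\times_{\Pi_F}(A_0-B_0))^K/C_K|$. This is $\mu_x(\hat g,s)$ by Formula \ref{E:3}.
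\end{proof}

\section{The Realization Theorem}

\begin{theorem}\label{T:7.1}
For every flat $x\in h$, there is a connected, arithmetic, hyperbolic $\hat G$-manifold $M$ with $\delta_M=\delta_x$.
\end{theorem}
\begin{proof}
By Theorems \ref{T:3.3} and \ref{T:6.2}, there are a group $F$ and admissible coverings $U^\pm$ with $\delta_{U^+}-\delta_{U^-}=\delta_x$. Apply Lemma \ref{L:5.2}(2) to $U^+\sqcup(U^-)^r$, and let $M=U'/F$. This manifold finitely covers the arithmetic orbifold $\Gamma_0\backslash H^n$.
\end{proof}

\begin{theorem}\label{T:7.2}
Let $n\ge4$ be even, and let $X$ be a rationally flat $\hat G$-manifold of dimension $n$.
\begin{enumerate}
\item There is a connected, arithmetic, hyperbolic $\hat G$-manifold $M$ of dimension $n$ such that
$$\delta_M=2\delta_X\quad\text{and}\quad\Spin(\hat G,M)=2\,\Spin(\hat G,X).$$
\item Suppose that $|G|$ is odd, or that $\chi(X_K)=0$ whenever $d_K>0$. Then there is such a manifold $M$ with
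$$\delta_M=\delta_X\quad\text{and}\quad\Spin(\hat G,M)=\Spin(\hat G,X).$$
\item We have $2\,\mathcal I_{\rm flat}\subseteq\mathcal I_{\rm hyp}\subseteq\mathcal I_{\rm flat}$, and $\mathcal I_{\rm hyp}=\mathcal I_{\rm flat}$ if $|G|$ is odd.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{L:2.1} and Theorem \ref{T:7.1}, it suffices in (1) and (2) to find a flat element with the required datum. Lemma \ref{L:3.1} does this for (1) and for the second case of (2).

Suppose that $|G|$ is odd. By Lemma \ref{L:3.2}, for large $t$, the sum
$$x=\sum_{(K),\ d_K=0}\frac{|G|^t\mu_K([X])}{\mu_K(x_K)}\,x_K$$
has integral coefficients. It is flat and has datum $|G|^t\delta_X$. As $2$ and $|G|^t$ are relatively prime, an integral combination of $x$ and $[X]-[X^r]$ has datum $\delta_X$. This proves (2). Part (3) follows from (1), (2), and Lemma \ref{L:2.1}.
\end{proof}

For example, (2) applies to every $\hat G$-manifold with a flat metric. The map $-1$ of the 4-torus lifts to an involution of the translation-invariant spin structure, which acts by opposite signs on $\mathcal H^+\cong\mathbb C^2$ and $\mathcal H^-\cong\mathbb C^2$. Hence there is an involution of a closed hyperbolic 4-manifold with spin number $\pm4$.

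\section{The $\hat G$-Indices of Hyperbolic Manifolds up to Multiples}

\begin{theorem}\label{T:8.1}
Let $n=2m\ge4$, and let $\rho\in R(\hat G)$ have character $\psi$. A positive multiple of $\rho$ is the $\hat G$-index of a connected, closed, hyperbolic $n$-manifold if and only if
\begin{equation}\label{E:6}
\psi(1)=0,\qquad\psi(-\hat g)=-\psi(\hat g),\qquad\psi(\hat g^{-1})=(-1)^m\psi(\hat g)
\end{equation}
for all $\hat g\in\hat G$.
\end{theorem}
\begin{proof}
The conditions are necessary by Formulas \ref{E:1} and \ref{E:2}. For flat $x$, let $\psi_x$ be the function obtained from $\delta_x$ by Formula \ref{E:2}. By Theorem \ref{T:7.1}, the $\psi_x$ form a subgroup of $R(\hat G)$ contained in $\mathcal I_{\rm hyp}$. It suffices to show that their complex span contains every class function that satisfies Formula \ref{E:6}.

Such a class function is a linear combination of induced functions ${\rm Ind}_{\hat C}^{\hat G}\varphi$. Here $\hat C$ is the preimage of a cyclic subgroup $C\ne1$ of $G$, and $\varphi$ is supported over the generators of $C$ and satisfies the last two conditions. Fix $C$, let $\ell$ be its order, let $\hat g$ lie over a generator, and write $\hat g^\ell=\varepsilon=\pm1$. If $\ell$ is odd, choose $\hat g$ so that $\varepsilon=(-1)^m$. Write $\varphi(t)$ for $\varphi(\hat g^t)$. Then
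$$\varphi(t+\ell)=\varepsilon\varphi(t),\qquad\varphi(-t)=(-1)^m\varphi(t).$$
Hence $\varphi$ is determined by its values on the set $J$ of integers $t$ prime to $\ell$ with $1\le t\le\ell/2$.

Let $a_1,\ldots,a_m$ be integers not divisible by $\ell$, with $a_1$ prime to $\ell$ and $(-1)^{\sum a_i}=\varepsilon$. Let $s$ be the element in Formula \ref{E:1} with $\theta_i=2\pi a_i/\ell$. Then $(\hat g,s)$ generates a group $K\in\F$ with $d_K=0$. By Lemma \ref{L:3.2}, the function $\mu_{x_K}$ is a positive constant on the generators of the conjugates of $K$ and is zero elsewhere. Hence $\psi_{x_K}$ is a nonzero multiple of the function induced from
$$t\mapsto\prod_i\csc(\pi a_it/\ell).$$
We show that these functions span the space of all $\varphi$.

Let $b$ be prime to $2\ell$. If $\varepsilon=(-1)^m$, take all $a_i=b$. This gives the functions $t\mapsto f(bt)$ with
$$f(t)=\csc^m(\pi t/\ell).$$
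Otherwise $\ell$ is even. If $\ell=2$, then $\varepsilon\varphi(1)=\varphi(-1)=-\varepsilon\varphi(1)$, and so $\varphi=0$. If $\ell\ge4$, take $(a_i)=(b,\ldots,b,2b)$. This gives the functions $t\mapsto f(bt)$ with
$$f(t)=\csc^{m-1}(\pi t/\ell)\csc(2\pi t/\ell).$$
In both cases, $|f(t)|$ depends only on $\pm t$ modulo $\ell$. For each $t_0\in J$, choose $b$ with $bt_0\equiv1$ modulo $\ell$. The square matrix $(f(bt))$, with $t\in J$, is strictly diagonally dominant, and so invertible, provided that
\begin{equation}\label{E:7}
f(1)>\sum_{t\in J,\ t>1}f(t).
\end{equation}
As $\sin(\pi t/\ell)\ge\sin(\pi/\ell)$ on $J$, it suffices to prove Formula \ref{E:7} for $m=2$. We may assume that $J\ne\{1\}$.

In the first case, the identity $\sum_{t=1}^{\ell-1}\csc^2(\pi t/\ell)=(\ell^2-1)/3$ gives
$$\sum_{t\in J}f(t)<\frac{\ell^2}{6}<\frac{2\ell^2}{\pi^2}\le2f(1).$$

In the second case, $\ell\ge8$. Let $\theta=\pi t/\ell$ and $u=\ell/2-t$. For $t\in J$, we have
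$$2f(t)=\frac{\cos\theta}{\sin^2\theta}+\frac1{\cos\theta}\le\frac1{\theta^2}+\frac{\ell}{2u}.$$
The elements $t>1$ of $J$ are odd, and so the sum of their terms $1/\theta^2$ is less than $(1/8-1/\pi^2)\ell^2$. The corresponding numbers $u$ are at most $\ell/4-1$ distinct positive integers of the same parity, and so $\sum1/u\le1+(\ell/4-2)/3\le\ell/8$. Therefore
$$\sum_{t\in J,\ t>1}2f(t)<\Big(\frac3{16}-\frac1{\pi^2}\Big)\ell^2<\frac{\ell^2}{\pi^2}\le2f(1).$$
Thus Formula \ref{E:7} holds in both cases.
\end{proof}

\end{document}
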